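# Exact Eigenvalue Measurement of Protected Edge States in Quantum Walks with the Minimal Number of Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the eigenvalues of symmetry protected edge states can be determined exactly after finitely many steps of a quantum walk, and we find the smallest such number. If the bulk gap at $\lambda=\pm1$ has half-width $\Delta$, we add up the first $\lfloor\pi/\Delta\rfloor$ return amplitudes at the boundary with sine weights. A signature, determinant or Pfaffian of the resulting matrix gives the symmetry index of the $\lambda$-eigenspace. This holds for every symmetry type, regardless of disorder, cell dimension and boundary design, and fewer amplitudes do not suffice in general. For split-step walks the amplitudes are mean polarisations, so neither a phase reference nor an approximate eigenstate is needed. For the walks studied by Nitsche *et al.*, four roundtrips replace up to 22.

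## I. Introduction

Quantum walks are a simple platform for topological phases [1], and their protected edge states have been observed with photons [2]. In discrete time such states occur at two eigenvalues, $+1$ and $-1$ [3]. The corresponding symmetry indices $\mathrm{si}_+$ and $\mathrm{si}_-$ enter the classification of one-dimensional walks [4]. For a half-chain the bulk fixes only their sum, so measuring them separately is a task of its own.

Nitsche *et al.* [5] measured the edge eigenvalue for two decoupled split-step walks with homogeneous bulks. They distilled an approximate eigenstate over six to eight steps and interfered it with a reference pulse, using up to 22 roundtrips and 36 data sets. Edge quasi-energies have since been read off from Fourier peaks of tomographic time series [6]. The eigenvalue of an already isolated edge state can also be inferred from its spin at half steps [3, 7].

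General methods for topological invariants involve either a limit or knowledge of the operator. The mean chiral displacement converges at long times [8]. The scattering approach sums reflection amplitudes over all times [9, 10]. The Schur function approach [11], which is closest to ours, gives $\mathrm{si}_\pm$ exactly for all symmetry types and without translation invariance, but it evaluates an infinite series of first-return amplitudes. Regularised indices of finite chiral chains are integers up to an exponentially small error [12]. The spectral localizer is exact in finite volume, but is built from the matrix elements of a Hamiltonian and the position operator [13–15]. To our knowledge, no exact formula in terms of a finite stretch of the dynamics has been given, and the minimal duration of the measurement was not known.

In this work we supply both. We obtain $\mathrm{si}_\pm$ from $\lfloor\pi/\Delta\rfloor$ return amplitudes, with an explicit margin against errors (Theorem 1). For split-step walks with arbitrary coins this becomes a sign test on intensity data (Theorem 2). We then show that the number $\lfloor\pi/\Delta\rfloor$ cannot be lowered (Theorem 3). The work is theoretical and reports no experimental data.

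Several ingredients are borrowed. Sine weights are familiar from phase estimation [16] and from the kernel polynomial method [17], which also obtains two moments per step as we do below. Polynomials like the real part of our filter are a classical means of locating the support of a measure from its moments [18]. Reading an index from an invertible finite matrix under a local gap condition follows the spirit of [13, 14].

Section II introduces the indices, the gap condition and split-step walks. Section III describes the measurement. Section IV contains the theorems, their application to the settings of [5] and a discussion of errors. Section V concludes.

## II. Theoretical Background

### A. Symmetry indices

Let $W$ be a unitary on an infinite-dimensional Hilbert space $\mathcal H$. It may have a unitary chiral symmetry $\gamma$, an antiunitary particle-hole symmetry $\eta$, an antiunitary time reversal $\tau$, or all three:

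$$
\gamma W\gamma^\dagger=W^\dagger,\qquad \eta W\eta^\dagger=W,\qquad \tau W\tau^\dagger=W^\dagger. \tag{1}
$$

If all three are present, phases are chosen so that they commute and $\gamma=\eta\tau$. Following [4], a finite-dimensional subspace $\mathcal V$ that is invariant under the symmetries has the index

$$
\mathrm{si}(\mathcal V)=\begin{cases}
\operatorname{tr}_{\mathcal V}\gamma & \text{types AIII, BDI, CII } (\gamma^2=1),\\
\dim\mathcal V \bmod 2 & \text{type D } (\eta^2=1),\\
\dim\mathcal V \bmod 4 & \text{type DIII } (\eta^2=1,\ \tau^2=\gamma^2=-1).
\end{cases} \tag{2}
$$

The other five types have trivial index. For $\lambda=\pm1$ we write $\mathrm{si}_\lambda=\mathrm{si}(\ker(W-\lambda))$. A non-zero value signals protected states with eigenvalue $\lambda$.

### B. Gap condition

A unitary has *gap* $\Delta\in(0,\pi]$ at $\lambda$ if its spectrum contains no point $\lambda e^{i\omega}$ with $|\omega|<\Delta$. Equivalently, $\operatorname{Re}(\lambda W)\le\cos\Delta$, where $\operatorname{Re}W=(W+W^\dagger)/2$. Thus $\Delta$ need only be a lower bound on the true half-width.

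A walk with edge states satisfies this inequality only away from the boundary. Let $\mathcal K\ne0$ be a finite-dimensional *probe space* that is invariant under the symmetries. Let $P$ be its orthogonal projection and $Q=1-P$. Our only spectral assumption is

$$
Q\operatorname{Re}(\lambda W)\,Q\le(\cos\Delta)\,Q. \tag{3}
$$

It holds in the usual situations.

* Suppose a walk on $\bigoplus_x\mathcal H_x$ with jump length $\ell$ joins two bulks, both with gap $\Delta$. Let $\mathcal K$ consist of at least $\ell$ consecutive cells, such that the matrix elements on either side are those of the respective bulk. Then $QWQ$ is a direct sum of compressions of the bulks, and (3) follows. A half-chain is treated in the same way. The bulks may be disordered, and the crossover is arbitrary.
* Suppose only that the essential spectrum avoids the closed arc $|\omega|\le\Delta$ around $\lambda$. Then $\operatorname{Re}(\lambda W)\le c'+F$ with $c'<\cos\Delta$ and $F$ of finite rank. Since $\|QFQ\|\to0$ as $\mathcal K$ exhausts the cells, (3) holds for large $\mathcal K$. Every walk covered by the classification [4] therefore satisfies (3) for some $\Delta$ and $\mathcal K$.

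### C. Split-step walks and decoupling

In the conventions of [5], the split-step walk on $\ell^2(\mathbb Z)\otimes\mathbb C^2$ is

$$
W=S_\downarrow C_1S_\uparrow C_2,\qquad C_j=\bigoplus_x e^{-i\theta_j(x)\sigma_x}. \tag{4}
$$

Here $S_\uparrow$ moves the polarisation $H$ to the right and $S_\downarrow$ moves $V$ to the left. We allow arbitrary position-dependent angles. A coin together with the subsequent shift is called a *layer*. One step has two layers, and each layer takes one roundtrip in the fibre loop of [5].

From $\sigma_yC_j=C_j^\dagger\sigma_y$ and $S_\uparrow\sigma_y=\sigma_yS_\downarrow^\dagger$ we obtain

$$
W=\gamma'\gamma,\qquad \gamma=\sigma_yC_2,\qquad \gamma'=S_\downarrow C_1\sigma_yS_\downarrow^\dagger .
$$

Both factors are self-adjoint unitaries and hence chiral symmetries of $W$. The first one, $\gamma$, is the symmetry used in [5]. Put

$$
e_{2x}=|x,H\rangle,\quad e_{2x+1}=i|x,V\rangle,\qquad \vartheta_{2x}=\theta_1(x),\quad\vartheta_{2x+1}=\theta_2(x).
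$$

Then $\gamma$ (odd $j$) and $\gamma'$ (even $j$) are direct sums of the blocks

$$
\Theta(\vartheta_j)=\begin{pmatrix}-\sin\vartheta_j&\cos\vartheta_j\\ \cos\vartheta_j&\sin\vartheta_j\end{pmatrix}\quad\text{acting on }(e_{j-1},e_j). \tag{5}
$$

This is the well-known CMV form [11, 19]. Complex conjugation in the basis $e_j$ is a particle-hole symmetry $\eta$.

The choice $\vartheta_0=b\pi/2$ with $b=\pm1$ decouples the walk and gives $\gamma'e_0=be_0$. We then restrict $W$ to the span of the $e_j$ with $j\ge0$. We say that it has *bulk gap* $\Delta$ at $\lambda$ if $(\vartheta_j)_{j\ge1}$ extends to a two-sided sequence whose walk has that gap.

In this case (3) holds with the one-dimensional probe space $\mathcal K=\mathbb Ce_0$. Indeed, $QWQ=(Q\gamma'Q)(Q\gamma Q)$ involves only the $\vartheta_j$ with $j\ge1$, so it is also a compression of the two-sided walk.

## III. Measurement Scheme

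### A. Sine-window method

The data are the return amplitudes $A_k=PW^kP$, regarded as matrices on $\mathcal K$. They can be recorded with a phase reference as in [5], but only the probe space has to be read out. Choose an integer $M>\pi/\Delta$ and define

$$
L_\lambda=\sum_{k=1}^{M-1}\lambda^k\sin\!\Big(\frac{k\pi}{M}\Big)A_k-\delta\,\mathbb 1_{\mathcal K},\qquad
\delta=\frac{\cos(\pi/M)-\cos\Delta}{2\sin(\pi/M)}>0. \tag{6}
$$

The smallest allowed $M$ uses $\lfloor\pi/\Delta\rfloor$ amplitudes. The same data serve both values of $\lambda$.

### B. Polarisation read-out

For a decoupled split-step walk the amplitudes $a_k=\langle e_0,W^ke_0\rangle$ require no reference. Inject $|0,H\rangle$, run $k-1$ layers, and apply the $k$-th coin with half its angles. Let $p_k$ be the expectation of $\sigma_y$ in the resulting state. This is the normalised intensity difference of the two circular polarisations, summed over all positions. We claim that

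$$
a_k=b\,p_k. \tag{7}
$$

To see this, use $\gamma'e_0=be_0$ and $\gamma'W=\gamma$ to write $a_k=b\langle e_0,\gamma W^{k-1}e_0\rangle$. Since $\gamma W^t=W^{-t}\gamma$,

$$
a_{2t+1}=b\langle W^te_0,\gamma\,W^te_0\rangle,\qquad a_{2t+2}=b\langle W^te_0,(\gamma W)\,W^te_0\rangle. \tag{8}
$$

Let $C_j^{1/2}$ denote the coin with halved angles. Then $\gamma=F_1^\dagger\sigma_yF_1$ with $F_1=C_2^{1/2}$, and

$$
\gamma W=C_2^\dagger S_\uparrow^\dagger\,\sigma_yC_1\,S_\uparrow C_2=F_2^\dagger\sigma_yF_2,\qquad F_2=C_1^{1/2}S_\uparrow C_2 .
$$

The states $F_1W^te_0$ and $F_2W^te_0$ are the ones prepared for $k=2t+1$ and $k=2t+2$. This proves (7). The $k$-th amplitude thus costs $k$ layers, half the number in $W^k$.

## IV. Results

### A. Symmetry indices

**Theorem 1.** *Assume (3) and let $M>\pi/\Delta$. Then $\dim\ker(W-\lambda)\le\dim\mathcal K$, all singular values of $L_\lambda$ are at least $\delta$, and*

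$$
\begin{aligned}
\mathrm{si}_\lambda&=\tfrac12\big(\operatorname{sig}(\gamma L_\lambda)+\operatorname{tr}_{\mathcal K}\gamma\big) &&\text{(AIII, BDI, CII)},\\
(-1)^{\mathrm{si}_\lambda}&=\operatorname{sign}\det(-L_\lambda)&&\text{(D)},\\
(-1)^{\mathrm{si}_\lambda/2}&=\operatorname{sign}\big(\operatorname{pf}(-\gamma L_\lambda)/\operatorname{pf}\gamma\big)&&\text{(DIII)}.
\end{aligned} \tag{9}
$$

*Here $\operatorname{sig}$ is the number of positive minus the number of negative eigenvalues. The Pfaffians are taken in an $\eta$-real orthonormal basis of $\mathcal K$.*

The proof deforms the sine filter into one that removes all bulk states, while keeping the compressed matrix invertible.

*Proof.* Since $-W$ also obeys (1), we may take $\lambda=1$. Write $X=\operatorname{Re}W$, $\xi=\cos(\pi/M)$ and $\kappa=\sin(\pi/M)$. Note that $\xi>\cos\Delta$. For a function $f$ of $\omega\in(-\pi,\pi]$, we write $f(W)$ for the operator with value $f(\omega)$ at the spectral point $e^{i\omega}$.

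*Step 1: an operator inequality.* We first show that

$$
X-\xi\le\frac{\kappa^2}{\xi-\cos\Delta}\,P=\frac{\kappa}{2\delta}\,P. \tag{10}
$$

Write an arbitrary vector as $v=\alpha u+\beta q$, with $\alpha,\beta\ge0$ and unit vectors $u\in\mathcal K$, $q\perp\mathcal K$. Put $A=\langle u,Xu\rangle$, $B=|\langle u,Xq\rangle|$ and $D=\langle q,Xq\rangle$. By (3), $D\le\cos\Delta<\xi$.

The Cauchy–Schwarz inequality for the positive operators $1\pm X$ gives $B^2\le(1\pm A)(1\pm D)$. Averaging these two bounds with weights $(1\mp\xi)/2$ yields

$$
B^2\le1+AD-\xi(A+D)=\kappa^2+(\xi-A)(\xi-D).
$$

Maximising over $\beta$, we find

$$
\langle v,(X-\xi)v\rangle\le\alpha^2(A-\xi)+2\alpha\beta B-\beta^2(\xi-D)\le\alpha^2\Big(A-\xi+\frac{B^2}{\xi-D}\Big)\le\frac{\alpha^2\kappa^2}{\xi-D}.
$$

This implies (10).

*Step 2: filters that give invertible matrices.* Let $f$ be a Borel function, bounded on the spectrum of $W$, with

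$$
\kappa\operatorname{Re}f(\omega)\le(\cos\omega-\xi)\,|f(\omega)|^2. \tag{11}
$$

Put $T=Pf(W)P$. For $u\in\mathcal K$ and $y=f(W)u$ we have $Py=Tu$. The spectral theorem and (10) give

$$
\kappa\operatorname{Re}\langle u,Tu\rangle\le\langle y,(X-\xi)y\rangle\le\frac{\kappa}{2\delta}\|Tu\|^2 .
$$

Consequently

$$
\|(T-\delta)u\|^2=\|Tu\|^2-2\delta\operatorname{Re}\langle u,Tu\rangle+\delta^2\|u\|^2\ge\delta^2\|u\|^2. \tag{12}
$$

*Step 3: the sine filter.* Let $h(\omega)=\sum_{k=0}^{M}\sin(k\pi/M)e^{ik\omega}$, so that $L_{+1}=Ph(W)P-\delta$. The coefficients obey the recurrence $w_{k-1}+w_{k+1}=2\xi w_k$ and vanish at $k=0$ and $k=M$. Multiplication by $2(\cos\omega-\xi)$ therefore leaves only two terms:

$$
2(\cos\omega-\xi)\,h(\omega)=\kappa\,(1+e^{iM\omega}). \tag{13}
$$

For every real $\varphi$ one has $|1+e^{i\varphi}|^2=2\operatorname{Re}(1+e^{i\varphi})$. Hence $h$ satisfies (11) with equality where $\cos\omega\ne\xi$, and by continuity everywhere. The bound on the singular values now follows from (12).

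*Step 4: the deformation.* Let $\mathcal N$ be the spectral subspace of $W$ for $|\omega|<\pi/M$. On $\mathcal N$ we have $X\ge\xi$, so by (3) no non-zero vector of $\mathcal N$ is orthogonal to $\mathcal K$. Thus $P$ is injective on $\mathcal N$, and $\dim\mathcal N\le\dim\mathcal K$. In particular, the spectrum in this open arc consists of finitely many eigenvalues.

For $0\le r\le1$ define

$$
f_r(\omega)=\begin{cases}\dfrac{\kappa\,(1+e^{irM\omega})}{2(\cos\omega-\xi)}&|\omega|<\pi/M,\\[2mm] r\,h(\omega)&\text{otherwise.}\end{cases}
$$

Then $f_1=h$ by (13). Each $f_r$ is bounded on the spectrum, and $f_r(W)$ is norm continuous in $r$.

Inside the arc, (11) holds with equality as in Step 3. Outside it we have $\cos\omega-\xi\le0$, so

$$
\kappa\operatorname{Re}f_r=r(\cos\omega-\xi)|h|^2\le r^2(\cos\omega-\xi)|h|^2,
$$

which is again (11). By (12), $L(r)=Pf_r(W)P-\delta$ is a continuous path of matrices with all singular values at least $\delta$. It ends at $L(1)=L_{+1}$.

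Since $f_r(-\omega)=\overline{f_r(\omega)}$ and the symmetries commute with $P$, each $L(r)$ obeys the same relations (1) as $W$. For $\gamma^2=1$ this makes $\gamma L(r)$ Hermitian. In type D, $L(r)$ is real. In type DIII, $\gamma$ and $\gamma L(r)$ are real and antisymmetric. The right-hand sides of (9) are therefore defined and constant along the path, and it suffices to evaluate them at $r=0$.

*Step 5: the end point.* Let $\phi_j$ be an orthonormal eigenbasis of $\mathcal N$, with eigenvalues $e^{i\omega_j}$. Then

$$
L(0)+\delta=\sum_j\frac{\kappa}{\cos\omega_j-\xi}\,|P\phi_j\rangle\langle P\phi_j|
$$

is positive semidefinite with range $P\mathcal N$. As $L(0)$ has no eigenvalue in $(-\delta,\delta)$, it is positive definite on $P\mathcal N$. On the orthogonal complement in $\mathcal K$ it equals $-\delta$. Being Hermitian, it commutes with the symmetries. We conclude:

* For $\gamma^2=1$, $\operatorname{sig}(\gamma L(0))=2\operatorname{tr}_{P\mathcal N}\gamma-\operatorname{tr}_{\mathcal K}\gamma$.
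* In type D, $\det(-L(0))$ has sign $(-1)^{\dim P\mathcal N}$.
* In type DIII, the eigenspaces of $L(0)$ split into orthogonal real planes spanned by $v$ and $\gamma v$. Each plane contributes minus its eigenvalue as a factor to $\operatorname{pf}(-\gamma L(0))/\operatorname{pf}\gamma$. The sign is thus $(-1)^{(\dim P\mathcal N)/2}$.

So (9) holds with $\mathrm{si}(P\mathcal N)$ on the left. The bijection $P:\mathcal N\to P\mathcal N$ intertwines the symmetries, whence $\mathrm{si}(P\mathcal N)=\mathrm{si}(\mathcal N)$.

Finally, write $\mathcal N=\ker(W-1)\oplus\mathcal N_>\oplus\mathcal N_<$ according to the sign of $\omega$. Both $\gamma$ and $\eta$ interchange $\mathcal N_>$ and $\mathcal N_<$. These two spaces therefore contribute nothing to $\operatorname{tr}\gamma$ and have equal dimension. In type DIII that dimension is even, because $\tau$ preserves $\mathcal N_>$ and $\tau^2=-1$. Hence $\mathrm{si}(\mathcal N)=\mathrm{si}_{+1}$. ∎

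The proof uses neither locality nor the dimension of the lattice. It also allows unprotected eigenvalues inside the gap, however close they lie to $\lambda$.

### B. Eigenvalues of split-step walks

**Theorem 2.** *Let a decoupled split-step walk with arbitrary angles have bulk gap $\Delta$ at $\lambda$. For $M>\pi/\Delta$ put*

$$
\Sigma_\lambda=b\sum_{k=1}^{M-1}\lambda^k\sin\!\Big(\frac{k\pi}{M}\Big)\,p_k. \tag{14}
$$

*Then exactly one of the following holds:*

1. *$\Sigma_\lambda\ge2\delta$, the eigenvalue $\lambda$ is present and simple, and $\mathrm{si}_\lambda=\lambda b$ with respect to $\gamma$.*
2. *$\Sigma_\lambda\le0$, and $\lambda$ is not an eigenvalue.*

*Proof.* Apply Theorem 1 with $\mathcal K=\mathbb Ce_0$, using only the symmetry $\eta$. By (7), $L_\lambda=\Sigma_\lambda-\delta$, and its modulus is at least $\delta$. The eigenspace has dimension at most one. By the type D formula, this dimension is one exactly if $L_\lambda>0$.

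An eigenvector $\phi$ then spans a $\gamma'$-invariant line. By (3) it is not orthogonal to $e_0$, which forces $\gamma'\phi=b\phi$. Thus $\gamma\phi=\gamma'W\phi=\lambda b\phi$. ∎

The same test can be run on scattering data [9, 10]. Reflection amplitudes are, up to phase conventions, the first-return amplitudes $\rho_j=\langle e_0,W(QW)^{j-1}e_0\rangle$. The renewal equation $a_k=\sum_{j=1}^k\rho_ja_{k-j}$ with $a_0=1$ [20] converts the first $M-1$ of them into the required $a_k$.

### C. Minimal number of steps

**Theorem 3.** *Fix $\Delta$, $\lambda$ and $b$, and let $m=\lfloor\pi/\Delta\rfloor$. There are two decoupled split-step walks with bulk gap $\Delta$ at $\lambda$ and identical angles $\vartheta_0,\dots,\vartheta_{m-1}$, of which exactly one has the eigenvalue $\lambda$. If $m$ is even, both have bulk gap $\Delta$ at $-\lambda$ as well.*

*Proof.* For $\epsilon=\pm1$ put $\epsilon_l=\epsilon\lambda^{lm}$. Consider the periodic bulk with $\vartheta_{lm}=\epsilon_l\pi/2$ for $l\in\mathbb Z$, and $\vartheta_j=0$ for all other $j$. By (5), $\Theta(0)$ swaps its two basis vectors, and $\Theta(\epsilon_l\pi/2)=\operatorname{diag}(-\epsilon_l,\epsilon_l)$.

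The walk therefore splits into cavities spanned by $e_{lm},\dots,e_{lm+m-1}$. In each cavity $W$ permutes the $m$ basis vectors cyclically, with total sign $-\epsilon_l\epsilon_{l+1}=-\lambda^m$. Hence $(\lambda W)^m=-1$, and the bulk has gap $\pi/m\ge\Delta$ at $\lambda$. For even $m$ the same is true at $-\lambda$.

Now restrict to the half-chain with $\vartheta_0=b\pi/2$. Only the first cavity changes. There $\lambda W$ is a signed $m$-cycle with total sign $\lambda^m(-b\epsilon_1)=-b\epsilon$. Thus $\lambda$ is an eigenvalue for $\epsilon=-b$ and not for $\epsilon=b$. Both walks have $\vartheta_1=\dots=\vartheta_{m-1}=0$. ∎

Consider any experiment in which light enters at $x=0$ and passes at most $N$ layers per run. We allow halved coins, arbitrary on-site operations between layers, any input state and any final measurement. The coins to the left of the cut are taken equal for the two walks.

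After $2t$ layers the light is confined to $x\le t$. Hence $N$ layers meet only the angles $\vartheta_j$ with $j\le N$. For $N<m$ the two walks of Theorem 3 therefore give identical statistics, whatever the number of photons, references or repetitions. Together with Theorem 2 this shows that **$\lfloor\pi/\Delta\rfloor$ layers are necessary and sufficient** to decide whether an edge state with eigenvalue $\lambda$ exists, for the class of walks with bulk gap $\Delta$ at $\lambda$.

Suppose instead that the gap $\Delta$ is known at both $+1$ and $-1$. The count is then still exact for even $m$. For odd $m$, cavities of length $m-1$ show that at most one layer can be saved.

The examples also show that Theorem 1 uses the minimal number of amplitudes in each non-trivial symmetry type. By (7) they share $A_1,\dots,A_{m-1}$. With the symmetries $\gamma'$ and $\eta$ they have different indices in types AIII, BDI and D.

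For the two remaining types take $W\otimes\mathbb 1_2$ and $\mathcal K=e_0\otimes\mathbb C^2$. Let $K$ be complex conjugation and $J=i\sigma_y$. The symmetries $\gamma'\otimes\mathbb 1$ and $(\mathbb 1\otimes J)K$ give type CII, with indices $2b$ and $0$. The symmetries $\gamma'\otimes J$ and $K$ give type DIII, with indices $2$ and $0$.

### D. Settings A and B

The walks of [5] have $\theta_1=0$ in the bulk. Setting A has $\theta_2=\pi/4$ and $b=1$, and setting B has $\theta_2=3\pi/4$ and $b=-1$. The dispersion relation at quasi-momentum $q$ is $\cos\omega=\cos\theta_2\cos q$. Hence $\Delta=\pi/4$ at both $\pm1$, and we take $M=5$, with $\delta\approx0.087$.

Write $s=\sin\theta_2$ and $c=\cos\theta_2$. Applying $\gamma,\gamma',\gamma,\gamma'$ in turn to $\psi_0=e_0$ gives

$$
\begin{aligned}
\psi_1&=-se_0+ce_1, & \psi_3&=bs^2e_0-bsc\,e_1-sc\,e_2+c^2e_3,\\
\psi_2&=-bse_0+ce_2, & \psi_4&=s^2e_0-sc\,e_1-bsc\,e_2+c^2e_4 .
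\end{aligned}
$$

By (7) and (8), $p_k=\langle\psi_{k-1},\psi_k\rangle$. In both settings $s=1/\sqrt2$, so

$$
(p_1,p_2,p_3,p_4)=\Big(-\tfrac1{\sqrt2},\ \tfrac b2,\ -\tfrac1{\sqrt2},\ \tfrac{3b}4\Big).
$$

Inserting this into (14) yields

$$
\Sigma_\lambda=\sin\frac\pi5\Big(\frac34-\frac{\lambda b}{\sqrt2}\Big)+\sin\frac{2\pi}5\Big(\frac12-\frac{\lambda b}{\sqrt2}\Big)\approx\begin{cases}2.004&\lambda=-b,\\-0.172&\lambda=b.\end{cases}
$$

The edge state thus has eigenvalue $-1$ in setting A and $+1$ in setting B, with chirality $-1$ in both cases. This agrees with [5]. The test also certifies that the opposite eigenvalue is absent.

It takes four polarisation measurements per setting and at most four roundtrips. The same four measurements decide every disordered walk with these gaps, and by Theorem 3 three roundtrips cannot.

### E. Error discussion

Let $\tilde L$ be an estimate with $\|\tilde L-L_\lambda\|<\delta$. Averaging over the symmetry relations does not increase the error, so we may assume that $\tilde L$ obeys them. The straight line from $L_\lambda$ to $\tilde L$ consists of invertible matrices, and (9) still returns the exact index.

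The weights in (6) sum to $Z=\cot(\pi/2M)$. It therefore suffices to know each amplitude with an error below $\delta/Z$ in operator norm. For $\Delta=\pi/4$ and $M=5$ this tolerance is about $0.028$. If $\delta$ is inconveniently small at the minimal $M$, the choice $M=\lceil2\pi/\Delta\rceil$ makes it of order $\Delta$.

Static errors of the bulk coin angles merely define another walk, to which Theorem 2 applies as long as the gap bound holds. Uniform loss cancels, since $p_k$ is a ratio of intensities.

To bound the shot noise, assign each detected photon independently to depth $k$ with probability $\sin(k\pi/M)/Z$. Let $\sigma=\pm1$ be its circular polarisation. The variable $Zb\lambda^k\sigma$ lies in $[-Z,Z]$ and has mean $\Sigma_\lambda$. Compare its average over $n$ photons with $\delta$. By Hoeffding's inequality [21], the answer is wrong with probability at most $\exp(-n\delta^2/2Z^2)$. For $\Delta=\pi/4$, 12 000 photons bring this below one percent. We do not claim that this photon number is optimal.

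## V. Conclusion

The indices of the $\pm1$-eigenspaces of a symmetric quantum walk are fixed by its first $\lfloor\pi/\Delta\rfloor$ return amplitudes at the boundary, and in general by no fewer. The formula is exact, covers all symmetry types and tolerates an explicit amount of noise. For split-step walks it reduces to the sign of a weighted sum of polarisations, which removes both the distillation and the phase reference. The method requires a lower bound on the bulk gap, and Theorem 3 shows that no finite-depth boundary experiment can do without one.
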